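\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}\newtheorem*{rem}{Remark}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\intoo}[2]{\mathopen{]}#1\,,#2\mathclose{[}}
\renewcommand{\tilde}{\widetilde}

\title{Convergence groups and invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monclair proved that two actions on the circle that preserve a continuous volume form on the complement of the graph of a semi conjugacy are semi conjugate to a representation in $\mathrm{PSL}(2,\mathbb R)$. We replace the volume form by any Radon measure of full support, and the complement of a graph by any spatially compact conformal Lorentz surface with non empty boundary. The model is then a finite cover of $\mathrm{PSL}(2,\mathbb R)$. This was known for $C^2$ metrics with a non proper isometry group, and expected for continuous ones. We then prove a converse in the original setting: we characterise, up to topological conjugacy, all the pairs of actions that preserve a continuous volume form.
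\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Area preserving triples}
All homeomorphisms of $\Ss^1$ and $\R$ will preserve the orientation. A \textbf{semi conjugate triple} $(\rho_1,\rho_2,h)$ consists of two representations $\rho_1,\rho_2:\Gamma\to\Homeo(\Ss^1)$ and a non decreasing map of degree one $h$ with $\rho_2(\gamma)\circ h=h\circ\rho_1(\gamma)$. We exclude the maps $h$ that are constant outside one point, and we identify $\Gamma$ with its image under $(\rho_1,\rho_2)$. Filling in the jumps of the graph of $h$ gives a closed curve $G(h)\subset\Ss^1\times\Ss^1$, whose complement $M_h$ is a $\Gamma$-invariant annulus. The triple is \textbf{area preserving} if $\Gamma$ preserves a continuous volume form on $M_h$, which forces both actions to be $C^1$. It is \textbf{elementary} if the actions have finite orbits.

The main result of \cite{Mon14} (Theorems 1.1 and 1.2) says that for an area preserving triple, $\rho_1$ is semi conjugate to a representation in $\PSL(2,\R)$. If $h$ is a homeomorphism, then $\rho_1$ is \textbf{topologically Fuchsian}, i.e.\ conjugate in $\Homeo(\Ss^1)$ to such a representation. We will first weaken the hypotheses of this result, then sharpen its conclusion until it becomes an equivalence.

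\subsection{Spatially compact surfaces}
A \textbf{strip} is an open set
$$U=\{(x,y)\in\R^2 \mid h_-(x)<y<h_+(x)\},$$
where $h_-<h_+$ are non decreasing and commute with $x\mapsto x+1$, $h_-$ is right continuous and $h_+$ is left continuous. We allow $h_-\equiv-\infty$ and $h_+\equiv+\infty$. Exchanging the two coordinates turns a strip into a strip. Set $T(x,y)=(x+1,y+1)$ and $M=U/\langle T\rangle$. The surfaces $(M,[dxdy])$ are exactly the conformal classes of spatially compact globally hyperbolic Lorentz surfaces \cite[\S2]{Mon15}. The annulus $M_h$ is the case where $h_-$ and $h_+-1$ are the right and left continuous versions of a lift of $h$. The boundary is \textbf{acausal} if each of $h_\pm$ is infinite or a homeomorphism.

Let $\mu$ be a Radon measure on $M$, which we also view as a measure on $U$. Let $\tilde G_\mu$ be the group of pairs $(f,g)$ of homeomorphisms of $\R$, commuting with $x\mapsto x+1$, that preserve $U$ and $\mu$. The two coordinates give representations $\rho_1,\rho_2$ of $G_\mu=\tilde G_\mu/\langle T\rangle$ in $\Homeo(\Ss^1)$. We write $\PSL_k(2,\R)$ for the $k$-fold cover of $\PSL(2,\R)$, acting on the $k$-fold cover of the circle.

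\begin{theo}\label{main}
Let $\mu$ be a Radon measure of full support on $M=U/\langle T\rangle$. If $U=\R^2$, then $G_\mu$ acts properly on $M$. Otherwise, each of $\rho_1,\rho_2$ is faithful and semi conjugate to a faithful representation in some $\PSL_k(2,\R)$. If moreover the boundary is acausal, each is topologically conjugate to such a representation.

When $M=M_h$, one can take $k=1$ if $G_\mu$ is non elementary or if $h$ is a homeomorphism.
\end{theo}

For the volume of a $C^2$ metric, these conclusions are Theorems 1.2 to 1.5 of \cite{Mon15}, where either the action is assumed to be non proper or $M$ is assumed to embed in the flat torus. The proofs there use geodesics and curvature. The extension to continuous metrics is predicted in \cite[\S1.4.1]{Mon15}, with \cite{Mon14} as a special case. Theorem \ref{main} establishes it for all continuous metrics $\omega(x,y)dxdy$ on $M$.

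For measures, the closest earlier result is due to Navas \cite[Proposition 1.1]{Nav06}. It concerns $h=Id$ and symmetric measures that vanish on horizontal and vertical lines and give infinite mass to every rectangle with a vertex on the diagonal. For smooth metrics, properness when $h_-$ or $h_+$ is infinite is a case of a theorem of Garc\'ia-Heveling and Zeghib \cite{GZ}.

\subsection{Classification}
Two triples are \textbf{topologically conjugate} if a pair of circle homeomorphisms conjugates the representations and matches the curves $G(h)$. For cyclic groups, the possible dynamics of an area preserving triple are listed in \cite[\S4]{Mon14}, and one non elementary example that is not topologically Fuchsian is built in \cite[\S5]{Mon14}. The general answer requires some vocabulary.

A fixed point $(x,y)$ of $(f,g)$ is a \textbf{saddle} if one of $x,y$ is topologically attracting and the other is topologically repelling. A group satisfies the \textbf{saddle condition} if all the fixed points in $M_h$ of its non trivial elements are saddles.

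Call $X$ and $Y$ the circles on which $\rho_1$ and $\rho_2$ act. For a non elementary triple, collapsing the gaps of the minimal sets gives a minimal action $\rho_0$ on a circle $Z$, and equivariant maps $\pi_1:X\to Z$, $\pi_2:Y\to Z$ with $\pi_2\circ h=\pi_1$. Set $I_z=\pi_1^{-1}(z)$ and $J_z=\pi_2^{-1}(z)$. Let $O_1$ (resp.\ $O_2$) be the countable set of \textbf{opened} points, those for which $I_z$ (resp.\ $J_z$) is not a point. The curve $G(h)$ lies in the union of the rectangles $I_z\times J_z$, and crosses each of them monotonically from the lower left to the upper right vertex. For $z\in O_1\cap O_2$, we call the two other vertices the \textbf{corners} at $z$. At least one of them belongs to $M_h$.

\begin{theo}\label{classification}
For any semi conjugate triple, the following are equivalent.
\begin{enumerate}
\item[(i)] It is topologically conjugate to an area preserving triple.
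\item[(ii)] It preserves a Radon measure of full support on $M_h$ that vanishes on horizontal and vertical lines.
\item[(iii)] It is of one of the following three types.
\begin{enumerate}
\item[(a)] The map $h$ is a homeomorphism and $\rho_1$ is topologically Fuchsian.
\item[(b)] It is elementary. In the closure of $\Gamma$, the elements that have a fixed point on $X$ form a group that is trivial, infinite cyclic or a flow, and satisfies the saddle condition.
\item[(c)] It is non elementary, $O_1\cup O_2\neq\emptyset$, the saddle condition holds, and:
\begin{enumerate}
\item[(c1)] $\rho_0$ is faithful, its image is conjugate to a discrete subgroup of $\PSL(2,\R)$, and no point of $O_1\cup O_2$ is conical;
\item[(c2)] if $O_1$ or $O_2$ is empty, then $\Gamma$ is not finitely generated;
\item[(c3)] for distinct points $z\in O_1$ and $w\in O_2$, no sequence of images of $I_z\times J_w$ shrinks to a corner that lies in $M_h$.
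\end{enumerate}
\end{enumerate}
\end{enumerate}
\end{theo}

For finitely generated groups, the list is short.

\begin{coro}\label{fg}
A non elementary triple with $\Gamma$ finitely generated is topologically conjugate to an area preserving triple if and only if one of the following holds:
\begin{itemize}
\item both actions are minimal and topologically Fuchsian;
\item $\rho_0$ is faithful with image conjugate to a non uniform lattice, $O_1$ and $O_2$ are non empty sets of parabolic fixed points, and the saddle condition holds.
\end{itemize}
In particular, if such a triple is area preserving and $\Gamma$ is not virtually free, then $h$ is a homeomorphism and $\rho_1$ is topologically Fuchsian.
\end{coro}

Thus one cannot open cusps of a lattice in $X$ while leaving $Y$ minimal. One can, however, open one cusp in $X$ and another in $Y$, and insert arbitrary interval homeomorphisms in both. For an infinitely generated discrete group acting minimally, any countable family of non conical orbits can be opened in $X$ alone.

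We do not prove a converse for strips other than $M_h$, and we do not determine which triples preserve a smooth volume form.

\subsection{Overview}
Section \ref{sec:circle} gathers the facts on circle dynamics that we use. Theorem \ref{main} is proved in section \ref{sec:convergence}. Section \ref{sec:constraints} derives (iii) from (ii) in Theorem \ref{classification}. Section \ref{sec:construction} constructs the volume forms, by mapping both circles equivariantly into the closed hyperbolic disc.

\section{Circle dynamics}\label{sec:circle}

\subsection{Convergence groups}
A subgroup of $\Homeo(\Ss^1)$ is a \textbf{convergence group} if each of its sequences has a subsequence that converges either in $\Homeo(\Ss^1)$, or to a constant on the complement of one point.

\begin{theo}[Tukia, Hinkkanen, Gabai \cite{Gab}, Casson--Jungreis \cite{CJ}]\label{cgt}
The convergence groups are exactly the topologically Fuchsian groups.
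\end{theo}

Let $\Gamma$ be a non elementary discrete convergence group. A point $z$ is \textbf{conical} if there are $\gamma_n\in\Gamma$ and $\xi\ne\xi'$ such that $\gamma_nz\to\xi$ and $\gamma_n\to\xi'$ locally uniformly outside $z$. The stabiliser of a non conical point is trivial or generated by a parabolic element. If $\Gamma$ is finitely generated and minimal, then it is conjugate to a lattice, and the non conical points are exactly the parabolic fixed points \cite{BM}.

\begin{lemma}\label{crossing}
Let $z,w$ be non conical. If $\gamma_nz$ and $\gamma_nw$ are different from $v$ and tend to $v$ from opposite sides, then $v$ is not a parabolic fixed point.
\end{lemma}

\begin{proof}
Otherwise, identify $\Ss^1\setminus\{v\}$ with $\R$ so that a parabolic element fixing $v$ is a translation. Composing $\gamma_n$ with its powers and extracting, we get elements $\delta_n$ with $\delta_nz\to\xi\neq v$ and $v\ne\delta_nw\to v$. Infinitely many of them are distinct, so one of $z,w$ is conical by the convergence property.
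\end{proof}

\subsection{Minimal sets and semi conjugacy}
We refer to \cite{Ghy87,Ghy01} for the following facts. Compact subgroups of $\Homeo(\Ss^1)$ are conjugate to groups of rotations. Two actions are semi conjugate if they have finite orbits with at least two points that are equivariantly isomorphic as cyclically ordered sets. An action without finite orbit becomes minimal when the gaps of its minimal set are collapsed, and any semi conjugacy from it to a minimal action is this collapsing map followed by a homeomorphism.

\subsection{Actions on an interval}
We denote by $\Aff(\R)$ the group of increasing affine maps.

\begin{theo}[H\"older, Solodov; see {\cite[\S6]{Ghy01}}]\label{holder}
Let a non trivial group $N$ act on an open interval $A$ by increasing homeomorphisms. Assume that the action is free, or that $N$ is non abelian and its non trivial elements have at most one fixed point. Then there are an injective morphism $\alpha:N\to\Aff(\R)$ and an equivariant continuous non decreasing surjection $\psi:A\to\R$. If the action is free, $\alpha(N)$ consists of translations.
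\end{theo}

One can take $\psi$ to be a homeomorphism if $N$ is cyclic. It is always one if $\alpha(N)$ contains all translations, because only countably many of its fibres can be intervals.

\section{Convergence property for invariant measures}\label{sec:convergence}

In this section, $\mu$ is a Radon measure of full support on $M=U/\langle T\rangle$. The set $U$ is connected, and it meets every horizontal or vertical line in a non empty interval, which we call a \textbf{line of $U$}. A \textbf{box} is a product of two non degenerate compact intervals that is contained in $U$. We write $\gamma_n=(f_n,g_n)$ for sequences in $\tilde G_\mu$.

\subsection{Rigidity}

\begin{lemma}\label{collapse}
If the images $\gamma_n(A\times B)$ of a box stay in a compact set $Q\subset U$, then the lengths of $f_nA$ and $g_nB$ are bounded away from $0$.
\end{lemma}

\begin{proof}
Suppose that a subsequence of $f_nA$ shrinks to a point $x_0$. Of two disjoint subintervals of $A$, one, say $A'$, satisfies $x_0\notin f_nA'$ for infinitely many $n$. Hence for all $\varepsilon>0$,
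$$0<\mu(A'\times B)\le\mu\big(\{(x,y)\in Q\mid 0<|x-x_0|<\varepsilon\}\big).$$
The right hand side tends to $0$ with $\varepsilon$, a contradiction.
\end{proof}

\begin{lemma}\label{spread}
If $\gamma_n\to Id$ on a box, then $f_n$ and $g_n$ tend uniformly to $Id$.
\end{lemma}

\begin{proof}
Assume that $f_n\to Id$ near $x$ and $g_n\to Id$ on $B$, and let $[x,x']\times B$ be a box. All but countably many horizontal and vertical lines are negligible. Moving $x$ and shrinking $B$, we may assume this of the lines through $x$ and through the ends of $B$. If $x''$ is close to $x'$ and on a negligible line, then
$$\mu([f_nx,x'']\times g_nB)\to\mu([x,x'']\times B).$$
The limit is strictly larger than $\mu([x,x']\times B)=\mu([f_nx,f_nx']\times g_nB)$ if $x''>x'$, and strictly smaller if $x''<x'$. Therefore $f_nx'\to x'$. The same argument works to the left and vertically. As $U$ is connected, $f_n$ and $g_n$ tend to $Id$ pointwise on $\R$. Monotonicity and periodicity make the convergence uniform.
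\end{proof}

\begin{lemma}\label{proper}
If the images of a box $R$ under $\gamma_n$ stay in a compact subset of $U$, then $\gamma_n$ has a subsequence that converges in $\tilde G_\mu$.
\end{lemma}

\begin{proof}
By Helly's theorem, we may assume that $\gamma_n$ converges pointwise on $R$ to a pair of non decreasing maps. They are injective by Lemma \ref{collapse}. The same lemma, applied to $\gamma_n^{-1}$ and to boxes in the interior of the limit of $\gamma_nR$, shows that they have no jumps. So $\gamma_n$ converges uniformly on $R$ to an embedding.

It follows that each of $\gamma_m^{-1}\gamma_n$ and $\gamma_m\gamma_n^{-1}$ tends to $Id$ on some box as $m,n\to\infty$, hence uniformly by Lemma \ref{spread}. Thus $\gamma_n$ and $\gamma_n^{-1}$ are uniformly Cauchy, and $\gamma_n$ tends to a pair of homeomorphisms. This pair preserves $\overline U$, its interior $U$, and $\mu$.
\end{proof}

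The next lemma is a topological version of \cite[Lemma 3.1]{Mon14}.

\begin{lemma}\label{saddle}
Every fixed point in $U$ of a non trivial element of $\tilde G_\mu$ is a saddle.
\end{lemma}

\begin{proof}
Let $(f,g)$ fix $(x,y)$, and take $x'\ne x$, $y'\ne y$ close to $x,y$. The open rectangle with opposite vertices $(x,y)$ and $(x',y')$ has the same measure as its image, so neither strictly contains the other. Hence $f$ moves $x'$ towards $x$ if and only if $g$ moves $y'$ away from $y$, and $f$ fixes $x'$ if and only if $g$ fixes $y'$. Since $x'$ and $y'$ vary independently, either $(x,y)$ is a saddle or $(f,g)$ is the identity near it. In the second case, $(f,g)=Id$ by Lemma \ref{spread}.
\end{proof}

A pair $(f,g)$ whose fixed points in $U$ are saddles has \emph{at most one fixed point on each line of $U$}. Indeed, the fixed points on a line are all attracting along it or all repelling along it, and a homeomorphism of an interval with this property has at most one.

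\subsection{Acausal boundary}
Property \eqref{step} below is the $(h,k)$-convergence property of \cite{Mon15}. To deduce a conjugacy from it, we use H\"older's theorem to build a commuting homeomorphism of finite order. This idea appears in the work of Barbot and Fenley \cite[Theorem 3.8]{BF}.

\begin{prop}\label{acausal}
If $h_-$ and $h_+$ are homeomorphisms, then $\rho_1(G_\mu)$ is topologically conjugate to a subgroup of some $\PSL_k(2,\R)$. If $h_+=h_-+1$, one can take $k=1$.
\end{prop}

\begin{proof}
After a change of the second coordinate, $U=\{x<y<\theta(x)\}$, and the elements of $\tilde G_\mu$ are pairs $(f,f)$ with $f$ commuting with $\theta$. The group $G=\rho_1(G_\mu)$ is closed, and we may assume that it is not compact.

Take a sequence in $G$ with no convergent subsequence. After extraction, it has lifts $f_n$ that converge pointwise to a non decreasing map $\phi$, which commutes with $\theta$ and with $x\mapsto x+1$. By Lemma \ref{proper}, there are no points $x<x'<y<y'<\theta x$ with $\phi(x')<\phi(y)$ and $\phi(y')<\theta\phi(x)$. So $\phi$ is not injective, and it takes a constant value $b$ on some interval $[x,x']$. For the same reason, at most one point of $\intoo{x'}{\theta x}$ has its image in $\intoo{b}{\theta b}$. Hence there is $a$ such that
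\begin{equation}\label{step}
f_n\to\theta^ib\quad\text{on }\intoo{\theta^ia}{\theta^{i+1}a}\quad\text{for all }i\in\Z.
\end{equation}
Since $\phi$ commutes with $x\mapsto x+1$, we get $\theta^ka=a+1$ and $\theta^kb=b+1$ for some $k\geq1$. The translation number of $\theta$ is $1/k$, so $k$ does not depend on the sequence.

We now work on the circle, and set $P=\Fix(\theta^k)$. It is enough to find a homeomorphism $\theta'$ of order $k$ that commutes with $G$ and equals $\theta$ on $P$. Indeed, by \eqref{step}, $G$ then acts on $\Ss^1/\langle\theta'\rangle$ as a convergence group, and the conjugacy given by Theorem \ref{cgt} lifts.

Let $I$ be a component of $\Ss^1\setminus P$, with stabiliser $G_I$. By \eqref{step}, the orbit maps $G_I\to I$ are proper. Point stabilisers are therefore compact, hence trivial, and orbits are closed. The group of translations given by Theorem \ref{holder} is then closed. So we can identify $I$ with $\R$ in such a way that $G_I$ acts by translations, through an injective morphism $t:G_I\to\R$.

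The group $H=G\times\Z/k\Z$ permutes the components of $\Ss^1\setminus P$, with $(g,j)$ acting as $g\theta^j$. Let $H_I$ be the stabiliser of $I$. Conjugation by an element of $H_I$ is an automorphism of $t(G_I)$ which is increasing and of finite order, hence trivial. As $H_I/G_I$ is cyclic, $H_I$ is abelian. The formula $t(s)=t(s^k)/k$ thus extends the action of $G_I$ on $I$ to an action of $H_I$ by translations.

Let $d\geq1$ be minimal such that $\theta^dI$ is in the $G$-orbit of $I$. The map
$$H\times_{H_I}I\to H\cdot I,\qquad [(g,j),x]\mapsto g\theta^jx\quad(0\le j<d)$$
is a $G$-equivariant bijection. Through it, the generator of $\Z/k\Z$ acts on $H\cdot I$ by a map $\theta'$ that commutes with $G$, satisfies $\theta'^k=Id$, and sends each component $I'$ increasingly onto $\theta I'$. We do this for each $H$-orbit of components, and set $\theta'=\theta$ on $P$.
\end{proof}

\subsection{Elementary groups}
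Assume that $h_\pm$ are finite. Let $G\subset G_\mu$ be a closed subgroup with a finite orbit of cardinality $m$. The elements that have a fixed point on the circle form a normal subgroup $N$, which fixes this orbit pointwise, and $G/N=\Z/m\Z$. We lift $N$ to $\tilde G_\mu$ by choosing the lifts with fixed points.

\begin{lemma}\label{structure}
Either the boundary is acausal, or $N$ is trivial, infinite cyclic or a flow.
\end{lemma}

\begin{proof}
Assume that $N$ is not trivial. Since $h_-$ is equivariant, $N$ fixes a point $y_0$ of the second factor. Let $A\times\{y_0\}$ be the corresponding line of $U$. Non trivial elements of $N$ have at most one fixed point in $A$. If $N$ is abelian, such a point is fixed by all of $N$, and we replace $A$ by one of its two sides. Theorem \ref{holder} now provides $\alpha$ and $\psi$.

Suppose that $\alpha(\gamma_n)$ converges in $\Aff(\R)$. A compact interval $A'\subset A$ and its images under $f_n^{\pm1}$ lie in a compact interval $A''\subset A$. Choose a box $A''\times[y_0,y]$. For each $n$, one of $g_n^{\pm1}$ maps $[y_0,y]$ into itself. By Lemma \ref{proper}, $\gamma_n$ has a convergent subsequence. Hence $\alpha(N)$ is closed and $\alpha^{-1}$ is continuous. This settles the abelian case.

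If $N$ is not abelian, $\alpha(N)$ contains all translations. They give a flow $\varphi^s$ normalised by $N$, and there is $\gamma\in N$ with $\gamma\varphi^s\gamma^{-1}=\varphi^{\lambda s}$, $\lambda>1$. Note that $\gamma$ has a fixed point in every orbit of the flow that it preserves. We are in the following situation:
\begin{quote}
$A=\intoo{x_0}{x_1}$ is an $N$-invariant orbit of the flow, $N$ fixes $y_0$, and $A\times\{y_0\}\subset U$.
\end{quote}
Let $a\in A$ be fixed by $\gamma$, and set $y_1=h_+(x_1)$. By equivariance, $h_+$ is either constant on $A$, or a homeomorphism from $A$ onto an orbit. The point $h_-(x_1)$ is fixed by $N$ and smaller than $y_1$.

Suppose that $h_+$ is constant on $A$. The vertical line of $U$ through $(a,y_0)$ then contains $\{a\}\times\intoo{y_0}{y_1}$, so $\gamma$ has no fixed point in $\intoo{y_0}{y_1}$. This interval is therefore not an orbit. It contains a fixed point of the flow, together with its infinitely many images under the powers of $\gamma$. Moreover $h_-(x_1)\le y_0$, so $\{x_1\}\times\intoo{y_0}{y_1}\subset U$. We get infinitely many fixed points of $\varphi^1$ on a line of $U$, which is impossible.

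So $h_+$ maps $A$ onto an $N$-invariant orbit $\intoo{y'}{y_1}$ with $y'\geq y_0$. Both $(a,y_0)$ and $(a,y')$ lie in $U$ and are fixed by $\gamma$, hence $y'=y_0$. Again $h_-(x_1)\le y_0$, and $\{x_1\}\times\intoo{y_0}{y_1}\subset U$. This is the initial situation with the factors exchanged.

By induction, we obtain increasing sequences $x_n,y_n$ such that $h_+$ maps $\intoo{x_n}{x_{n+1}}$, and $h_-$ maps $\intoo{x_{n+1}}{x_{n+2}}$, homeomorphically onto $\intoo{y_n}{y_{n+1}}$. They are unbounded, since we would have $h_+\le h_-$ at a finite limit of $x_n$. By periodicity, $h_\pm$ are homeomorphisms.
\end{proof}

Suppose that $N$ is infinite cyclic or a flow, and let $t:N\to\R$ be an isomorphism onto a closed subgroup. Let $\delta\in G$ have rotation number $1/m$. Conjugation by $\delta$ is a continuous automorphism of $N$ of finite order, so it multiplies $t$ by $\pm1$. This leaves two possibilities.
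\begin{itemize}
\item[$(+)$] The group $G$ is abelian, and $t(\gamma)=t(\gamma^m)/m$ extends $t$ to $G$.
\item[$(-)$] The integer $m$ is even, $\delta^m=1$, and $G=N\rtimes\langle\delta\rangle$ with $\delta$ inverting $N$.
\end{itemize}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U=\R^2$. The elements of $G_\mu$ that do not move a given compact set off itself have lifts at bounded distance from $Id$. The action is then proper by Lemma \ref{proper}.

Now let $U\ne\R^2$. By symmetry, we only consider $\rho_1$. If $(Id,g)\in\tilde G_\mu$, then $g$ fixes the finite values of $h_\pm$. A whole line of $U$ is fixed, and $g=Id$ by Lemma \ref{saddle}. So $\rho_1$ is faithful.

If exactly one of $h_\pm$ is finite, all the elements of $G_\mu$ have lifts at uniformly bounded distance from $Id$. Lemma \ref{proper}, applied to a box far from the boundary, shows that $G_\mu$ is compact. Then $\rho_1$ is conjugate to an action by rotations.

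By Proposition \ref{acausal}, we may now assume that $h_\pm$ are finite and that the boundary is not acausal. We may also assume that $G_\mu$ is infinite.

\smallskip\noindent\textbf{Elementary case.} By Lemma \ref{structure}, $G_\mu$ is as in $(+)$ or $(-)$. In case $(+)$, let $p^s$ be a parabolic one parameter subgroup of $\PSL_m(2,\R)$. Send $\gamma$ to the product of $p^{t(\gamma)}$ and the central element with the same rotation number as $\gamma$. In case $(-)$, send $N$ through $t$ to a hyperbolic one parameter subgroup of $\PSL_{m/2}(2,\R)$. Send $\delta$ to the lift, with rotation number $1/m$, of a half turn reversing its axis. These representations are faithful and have an orbit of $m$ points, permuted like that of $\rho_1$. This gives the semi conjugacy if $m\geq2$. If $m=1$, take $t=\alpha$ and use the map $\psi$ of Lemma \ref{structure}, extended by $\infty$ outside $A$.

\smallskip\noindent\textbf{Non elementary case.} Let $\pi_1,\pi_2:\R\to\R$ be lifts of the maps that collapse the gaps of the minimal sets. We can identify the two minimal actions so that $\pi_2h_-=\pi_1$. Then $\pi_2h_+=\theta\pi_1$, where $\theta\geq Id$ is a homeomorphism commuting with the minimal action. We have $\theta(z)>z$ whenever $\pi_2^{-1}(z)$ is a point, because $h_-<h_+$. By minimality, $\theta>Id$.

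Let $U_0=\{z<w<\theta z\}$. Its preimage $V$ under the proper map $\pi_1\times\pi_2$ is contained in $U$. The image of $\mu|_V$ is an invariant Radon measure of full support on $U_0$. By Proposition \ref{acausal}, the minimal action is conjugate into $\PSL_k(2,\R)$. For $M=M_h$, we have $\theta(z)=z+1$ and can take $k=1$. Finally, an element that acts trivially on $U_0$ has non isolated fixed points in $V$, so it is trivial by Lemma \ref{saddle}.
\end{proof}

\section{Constraints on a triple}\label{sec:constraints}

From now on we work in $M_h\subset X\times Y$. The lemmas of the previous section apply there after lifting.

\subsection{Elements with a saddle}
The following description parallels \cite[Proposition 4.4]{Mon14}, but uses only the saddle condition.

\begin{lemma}\label{element}
Let $(f,g)$ preserve $G(h)$. Assume that it has fixed points in $M_h$, all of which are saddles. Then $f$ has exactly one repelling fixed point $a$ and one attracting fixed point $b$. Likewise $g$ has exactly one repelling fixed point $c$ and one attracting fixed point $d$. The points $(a,c)$ and $(b,d)$ lie on $G(h)$, and one of $f,g$ has no other fixed point.

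If $f$ has another fixed point $e$, it is the only one in its component of $X\setminus\{a,b\}$. The corresponding part of $G(h)$ then consists of three segments, joining $(a,c)$, $(e,c)$, $(e,d)$, $(b,d)$ in this order. The symmetric statement holds for $g$.
\end{lemma}

\begin{proof}
Up to inversion, there is a saddle $(a,d)\in M_h$ with $a$ repelling and $d$ attracting. Write
$$[x_1,x_2]=\{x\mid(x,d)\in G(h)\},\qquad [y_1,y_2]=\{y\mid(a,y)\in G(h)\}.$$
The ends of these arcs are fixed. The arcs contain all the fixed points other than $a$ and $d$, because a line of $M_h$ carries at most one fixed point. In particular, $x_1$ attracts on its left and $x_2$ attracts on its right. By monotonicity, $G(h)$ meets $[x_1,x_2]\times[y_1,y_2]$ at most in $(x_1,y_2)$ and $(x_2,y_1)$.

If neither arc is a point, then $(x_1,y_1)$ and $(x_2,y_2)$ are saddles. So $x_1$ and $x_2$ are attracting, and there is a fixed point $x\in\intoo{x_1}{x_2}$. Then $(x_1,y_1)$ and $(x,y_1)$ are two fixed points on one line of $M_h$, which is impossible. By symmetry, we may assume that $y_1=y_2$. This point $c$ is repelling, and $(a,c)\in G(h)$.

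A fixed point in $\intoo{x_1}{x_2}$ forms a saddle with $c$, so it is attracting and unique. If there is one, call it $b$. If not, exactly one point of the set $\{x_1,x_2\}$ is attracting, and we call it $b$. Any remaining point $e\in\{x_1,x_2\}$ is neither attracting nor repelling, so $(e,c)\in G(h)$. Monotonicity then forces the three segments.
\end{proof}

\subsection{Opened orbits}

\begin{prop}\label{necessary}
In Theorem \ref{classification}, {\rm(ii)} implies {\rm(iii)}. Moreover, a non elementary triple that satisfies {\rm(ii)} and $O_1\cup O_2\ne\emptyset$ is of type {\rm(c)}.
\end{prop}

\begin{proof}
Let $\mu$ be the invariant measure. If $h$ is a homeomorphism, Proposition \ref{acausal} gives (a). If it is not and the triple is elementary, Lemmas \ref{saddle} and \ref{structure} give (b). It remains to prove the last assertion, and we may assume that $O_1\neq\emptyset$. The saddle condition is Lemma \ref{saddle}, and (c3) follows from Lemma \ref{collapse}. The proof of Theorem \ref{main} shows that $\rho_0$ is faithful and topologically Fuchsian.

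\smallskip\noindent\textbf{Proof of (c1).} Let $z\in O_1$, let $D\subset Z\setminus\{z\}$ be a compact arc, and set $R=I_z\times\pi_2^{-1}(D)$. If $\rho_0(\gamma_n)\to Id$, the boxes $\gamma_nR$ stay in a compact subset of $M_h$. By Lemma \ref{collapse}, the lengths of $I_{\gamma_nz}$ are bounded below, so $\gamma_nz=z$ for large $n$. Using three points of $O_1$, we get $\gamma_n=1$. Hence $\rho_0(\Gamma)$ is discrete.

Suppose that $z$ is conical, with $\gamma_n,\xi,\xi'$ as in the definition. After replacing $D$ by one of two disjoint subarcs and extracting, we have $\xi'\notin\gamma_nD$. The length of $\pi_2^{-1}(\gamma_nD)$ then tends to $0$, while $\gamma_nR$ stays in a compact subset of $M_h$. This contradicts Lemma \ref{collapse}. The same argument applies to $O_2$.

\smallskip\noindent\textbf{Proof of (c2).} Assume that $O_2=\emptyset$, so that $Y=Z$. Choose $D$ disjoint from its images under the non trivial elements fixing $z$. The boxes $\gamma R$ are then pairwise disjoint, so for every compact set $Q\subset M_h$,
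$$\sum_{\gamma\in\Gamma}\mu(R\cap\gamma^{-1}Q)\le\mu(Q)<\infty.$$
By the Borel--Cantelli lemma, almost every $(x,y)\in R$ is sent into each compact set by only finitely many elements. For such a point, $y$ is not conical. Since lines are negligible, there are uncountably many non conical points, and $\Gamma$ is not finitely generated.
\end{proof}

\section{Construction of invariant volume forms}\label{sec:construction}

We now prove that (iii) implies (i). Triples of type (a) are conjugate to triples that preserve $\frac{dx\wedge dy}{(x-y)^2}$. Finite groups are conjugate to groups of rotations, which preserve $dx\wedge dy$. For the other cases, we adapt Sullivan's construction of invariant measures from conformal densities \cite{Sul79}, allowing the circles to enter the hyperbolic plane.

\subsection{Maps to the disc}
Let $\Gamma$ act by isometries on the Poincar\'e disc $\D$, and let $|\gamma'|$ be the Euclidean conformal factor of $\gamma$ on $\overline\D$. The function $K(u,v)=|1-\bar uv|^{-4}$ is positive and continuous on $\overline\D\times\overline\D$, except where $u=v\in\partial\D$. We have
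\begin{equation}\label{kernel}
K(\gamma u,\gamma v)\,|\gamma'(u)|^2|\gamma'(v)|^2=K(u,v),\qquad 1-|\gamma u|^2=|\gamma'(u)|(1-|u|^2).
\end{equation}

Two continuous equivariant maps $q_1:X\to\overline\D$ and $q_2:Y\to\overline\D$ are \textbf{transverse} if $q_1(x)=q_2(y)\in\partial\D$ only happens for $(x,y)\in G(h)$. A \textbf{weight} on $X$ consists of a finite non atomic measure $\nu$ of full support on $X$ and a continuous function $F>0$ on $M_h$, such that for all $\gamma$ and $y$,
\begin{equation}\label{weight}
\gamma^*\big(F(\cdot,\gamma y)\,\nu\big)=|\gamma'\circ q_1|^2\,F(\cdot,y)\,\nu\quad\text{on }\{x\mid(x,y)\in M_h\}.
\end{equation}
Weights on $Y$ are defined symmetrically.

\begin{lemma}\label{assembly}
If there are transverse maps $q_1,q_2$ and weights $(\nu_1,F_1)$ on $X$ and $(\nu_2,F_2)$ on $Y$, then the triple is topologically conjugate to an area preserving triple.
\end{lemma}

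\begin{proof}
By \eqref{kernel} and \eqref{weight}, the measure
$$K(q_1(x),q_2(y))\,F_1(x,y)\,F_2(x,y)\,d\nu_1(x)\,d\nu_2(y)$$
is invariant. Reparametrise the circles so that $\nu_1$ and $\nu_2$ become multiples of the Lebesgue measure. The invariant measure then has a positive continuous density.
\end{proof}

\subsection{Three models on an arc}\label{models}
Let $I\subset X$ be a compact arc whose distinct images have disjoint interiors, and whose stabiliser $N$ is trivial, infinite cyclic or a flow. We define $q_1$, $\nu$ and $F$ over $\Gamma I$ in three situations. The same models will be used in $Y$. We write $ds$ for hyperbolic length and $\diam$ for Euclidean diameter. For any geodesic or horocycle $\sigma$,
\begin{equation}\label{mass}
\int_\sigma(1-|u|^2)^2ds=2\int_\sigma(1-|u|^2)\,|du|=O\big((\diam\sigma)^2\big).
\end{equation}

\smallskip\noindent\textbf{Parabolic model.} Assume that $N$ acts faithfully on $\D$ by parabolic isometries fixing $z$, and choose a horoball $\mathcal H$ at $z$. Set $q_1=z$ on $I\cap\Fix(N)$. Let $W_1,W_2,\dots$ be the components of $I\setminus\Fix(N)$. On $W_j$, let $q_1$ be an equivariant homeomorphism onto a horocycle at $z$ that lies in $\mathcal H$ and has diameter at most $1/j$. Then $q_1$ is continuous on $I$.

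Take $F=1$. Let $\nu$ be $2^{-j}(1-|q_1|^2)^2q_1^*ds$ on $W_j$, and the Lebesgue measure on the interior of $I\cap\Fix(N)$. Equation \eqref{weight} holds for $\gamma\in N$, by \eqref{kernel} and because $|\gamma'(z)|=1$. We extend $q_1$ to $\Gamma I$ by equivariance, and $\nu$ by \eqref{weight}. When $\gamma\mathcal H$ is small, $|\gamma'(z)|=O(\diam\gamma\mathcal H)$, so \eqref{mass} gives $\nu(\gamma I)=O((\diam\gamma\mathcal H)^2)$.

\smallskip\noindent\textbf{Hyperbolic model.} Assume that $N$ preserves a unit speed geodesic $\sigma$, with $\gamma\sigma(s)=\sigma(s+t(\gamma))$. Let $a,b$ be the ends of $I$. Assume that there is a homeomorphism $\tau$ from the interior of $I$ to $\R$ that tends to $-\infty$ at $a$ and satisfies $\tau\circ\gamma=\tau+t(\gamma)$. We set
$$q_1=\sigma\circ\tau,\qquad \nu=(1-|q_1|^2)^2|d\tau|,\qquad F=1.$$
On $\gamma I$, we use the same formulas with $\gamma\sigma$ and $\tau\circ\gamma^{-1}$. Then \eqref{weight} holds, and $\nu(\gamma I)=O((\diam\gamma\sigma)^2)$.

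\smallskip\noindent\textbf{Hyperbolic model with an extra fixed point.} Keep $\sigma$, and assume now that $I$ contains a fixed point $e$ as in Lemma \ref{element}. Assume also that $q_2$ takes the values $\sigma(-\infty)$ and $\sigma(+\infty)$ only at $c$ and $d$ respectively. Let $W_-$ be the open subarc between $a$ and $e$, and $W_+$ the one between $e$ and $b$. On each of them, choose an equivariant homeomorphism $\tau$ onto $\R$; it increases in the direction from $a$ to $b$. Set $q_1=\sigma\circ\tau$ on $W_-$ and $q_1=\sigma(+\infty)$ on $W_+$. This map extends continuously to $I$, and it is transverse to $q_2$ by Lemma \ref{element}.

Let $\phi(s)=(1+s)^{-2}$ for $s\geq0$ and $\phi(s)=0$ for $s<0$. For $x\in W_\pm$, consider the measure
$$\lambda_x=(1-|\sigma(s)|^2)^2\,\phi\big(\pm(s-\tau(x))\big)\,ds$$
on $\sigma$. Denote its mass by $\|\lambda_x\|$, let $\bar\lambda_x=\lambda_x/\|\lambda_x\|$, and set
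$$\nu=\|\lambda_x\|\,|d\tau|,\qquad F(x,y)=\frac{\int K(u,q_2(y))\,d\bar\lambda_x(u)}{K(q_1(x),q_2(y))}.$$
We use the same formulas on $\gamma I$. Since $\lambda_{\gamma x}=\gamma_*(|\gamma'|^2\lambda_x)$, equation \eqref{weight} follows from \eqref{kernel}. Since $\int\phi=1$, Fubini's theorem and \eqref{mass} give $\nu(\gamma I)=O((\diam\gamma\sigma)^2)$.

Let us check that $F$ extends continuously to $(I\times Y)\cap M_h$. As $x\to a$ or $x\to b$, the support of $\bar\lambda_x$ shrinks to $q_1(a)$ or $q_1(b)$. As $x\to e$ from either side, $\tau(x)^2\phi(\pm(s-\tau(x)))$ tends to $1$ and is bounded by $(1+|s|)^2$. By dominated convergence, $\bar\lambda_x$ tends to the normalisation of $(1-|\sigma|^2)^2ds$. So $\bar\lambda_x$ extends to a weakly continuous family on $I$.

The integrand can only be singular for $y=c$ or $y=d$. If $(x,c)\in M_h$, then $x\in W_+\cup\{b\}$ by Lemma \ref{element}, and near such a point the supports stay away from $\sigma(-\infty)$. The case $y=d$ is symmetric. Hence $F$ is continuous, and equal to $1$ over the ends of $I$.

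\subsection{Elementary groups}

\begin{prop}\label{typeb}
A triple of type {\rm(b)} satisfies {\rm(i)}.
\end{prop}

\begin{proof}
We may replace $\Gamma$ by its closure and assume that it is infinite. Let $N$, $m$, $t$ and $\delta$ be as in $(+)$ and $(-)$; the derivation of this alternative used no measure. All the non trivial elements of $N$ have the same fixed points.

Suppose that none of these lies in $M_h$. We let $\Gamma$ act on the upper half plane. In case $(+)$, $\gamma$ acts by $\zeta\mapsto\zeta+t(\gamma)$. In case $(-)$, $N$ acts in this way and $\delta$ acts by $\zeta\mapsto-\bar\zeta$. A finite orbit cuts each circle into $m$ arcs, permuted transitively with stabiliser $N$, and we apply the parabolic model to them. The maps $q_1,q_2$ reach the boundary only at fixed points of $N$, so they are transverse.

Otherwise, Lemma \ref{element} applies to the elements of $N$ with $t>0$. An element outside $N$ must exchange $a$ with $b$, and $c$ with $d$. So either $\Gamma=N$, or $m=2$ and we are in case $(-)$. Let $N$ translate along a geodesic $\sigma$ by $t$. If $m=2$, let $\delta$ act by a half turn reversing $\sigma$. In each circle, we apply the appropriate hyperbolic model to each orbit of arcs joining the repelling point to the attracting point. The maps are transverse by Lemma \ref{element}.

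In both cases, Lemma \ref{assembly} concludes.
\end{proof}

\subsection{Choice of a Fuchsian group}\label{choice}
We now fix a triple of type (c), and set $O=O_1\cap O_2$. The volume form must stay finite at the corners that lie in $M_h$, so we need a Fuchsian group with a gap at each point of $O$. Let $Z'$ be the circle obtained from $Z$ by opening each $v\in O$ to an arc $[v^-,v^+]$. If $v$ is parabolic, we let its stabiliser act freely on $\intoo{v^-}{v^+}$, in the direction that gives north/south dynamics on $Z'$.

\begin{lemma}\label{model}
The action of $\Gamma$ on $Z'$ is topologically Fuchsian.
\end{lemma}

\begin{proof}
We may assume that $O\neq\emptyset$, and we check the convergence property for a sequence of distinct elements $\gamma_n$. After extraction, it converges on $Z$ to a constant $v$ outside one point. By (c1), $\gamma_nz\to v$ for every $z\in O$.

Suppose that $\gamma_nz$ is constant along a subsequence for some $z\in O$. This subsequence then lies in a coset of a cyclic group with north/south dynamics, and we are done.

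Otherwise, by a diagonal extraction, each arc $\gamma_n[z^-,z^+]$ shrinks to a point of $Z'$ above $v$. If two points $z,w\in O$ gave different limits, then $v$ would be in $O$, and $\gamma_nz,\gamma_nw$ would tend to $v$ from opposite sides. The rectangles $\gamma_n(I_z\times J_w)$ and $\gamma_n(I_w\times J_z)$ would shrink to the two corners at $v$, contradicting (c3). So $\gamma_n$ tends to a constant on a dense subset of $Z'$. By monotonicity, a subsequence does so outside one point.
\end{proof}

We identify $Z'$ with $\partial\D$, and $\Gamma$ with a discrete group of isometries of $\D$. For $v\in O$, let $\sigma_v$ be the geodesic from $v^-$ to $v^+$. Using Shimizu's lemma, choose an invariant family of disjoint horoballs $\mathcal H_z$ at the parabolic fixed points. Since the arcs $[v^-,v^+]$ are disjoint too,
\begin{equation}\label{sum}
\sum_v(\diam\sigma_v)^2+\sum_z(\diam\mathcal H_z)^2<\infty.
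\end{equation}

On the minimal set of $X$, let $q_1$ be the natural map to $Z'$. On the arcs $I_z$ with $z\in O_1$, we define it one orbit at a time.
\begin{itemize}
\item If $z\in O$, we use one of the two hyperbolic models with $\sigma=\sigma_z$.
\item If $z\notin O$ and its stabiliser is not trivial, we use the parabolic model with $\mathcal H=\mathcal H_z$.
\item If $z\notin O$ and its stabiliser is trivial, we set $q_1=z$ on $I_z$.
\end{itemize}
We define $q_2$ in the same way.

The first item needs a justification when the stabiliser of $z$ is not trivial. A generator fixes a corner that lies in $M_h$, so Lemma \ref{element} applies to it. Up to symmetry and inversion, $c$ and $d$ are its only fixed points on $Y$, and $J_z=[c,d]$. The part of $G(h)$ from $(b,d)$ to $(a,c)$ crosses all the rectangles $I_w\times J_w$ with $w\ne z$, so it does not consist of three segments. Hence there is no fixed point in $\intoo{b}{a}$, and $I_z=[a,b]$, as the models require.

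The maps $q_1,q_2$ are continuous, because the diameters in \eqref{sum} tend to $0$. If $q_1(x)=q_2(y)\in\partial\D$, then $(x,y)$ lies in some $I_z\times J_z$. If $z\notin O$, this rectangle is contained in $G(h)$. If $z\in O$, then $(x,y)\in G(h)$ by the description of the hyperbolic models. So $q_1$ and $q_2$ are transverse.

\subsection{Points with trivial stabiliser}
Let $w\in O_1\setminus O_2$ have trivial stabiliser. We cannot simply take $F=1$ over $\Gamma I_w$, because $\sum_\gamma|\gamma'(w)|^2$ may diverge. In the spirit of Denjoy's examples, we will shorten the arcs $\gamma I_w$ by a slowly varying factor. The point $w$ is not conical in $Z$, but it may be conical in $Z'$, and we first describe how.

\begin{lemma}\label{returns}
Let $\gamma_n$ be distinct elements with $\gamma_nw\to\xi$ and $\gamma_n0\to\xi'\neq\xi$. Then $\{\xi,\xi'\}=\{v^-,v^+\}$ for some $v\in O$ with trivial stabiliser. The arcs $\gamma_nI_w$ shrink to a point $x$ such that $\{x\}\times J_v\subset G(h)$.
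\end{lemma}

\begin{proof}
The sequence tends to $\xi'$ locally uniformly on $\partial\D\setminus\{w\}$. As $w$ is not conical in $Z$, the limit points $\xi,\xi'$ have the same image $v\in Z$. So $v\in O$ and $\{\xi,\xi'\}=\{v^-,v^+\}$. The arcs $\gamma_n[v^-,v^+]$ shrink to $\xi'$. Therefore, in $Z$, the points $\gamma_nw$ and $\gamma_nv$ tend to $v$ from opposite sides. By Lemma \ref{crossing}, the stabiliser of $v$ is trivial. By (c3), the corner to which $\gamma_n(I_w\times J_v)$ shrinks lies on $G(h)$. This curve then contains the vertical side of $I_v\times J_v$ through that corner.
\end{proof}

Let $r$ be the unit speed ray from $0$ to $w$, and let $d_\D$ be the hyperbolic distance. For an integer $R\geq1$, set $E_R=\{s\geq0\mid d_\D(r(s),\Gamma0)\le R\}$.

\begin{lemma}\label{density}
The set $E_R$ has density zero.
\end{lemma}

\begin{proof}
Only finitely many of the geodesics $\sigma_v$ meet the closed ball of radius $R+1$ about $0$. Let $L$ be their total length in this ball. If $v$ has trivial stabiliser, the images of $\sigma_v$ are distinct, so $\sigma_v$ spends a time at most $L$ within distance $R+1$ of $\Gamma0$.

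Let $s_n\in E_R$ tend to infinity, and choose $\gamma_n$ with $d_\D(\gamma_nr(s_n),0)\le R$. Every limit of the rays $s\mapsto\gamma_nr(s_n+s)$ is a complete geodesic. By Lemma \ref{returns}, it is some $\sigma_v$ with trivial stabiliser. Consequently, for any $S>0$ and all large enough $s\in E_R$, the set $E_R\cap[s,s+S]$ has measure at most $L$. The upper density of $E_R$ is thus at most $L/S$.
\end{proof}

If $s_R$ increases fast enough, the set $E=\bigcup_R\{s\in E_R\mid s\geq s_R\}$ still has density zero. For $u\in\overline\D\setminus\{w\}$, let $r(\ell(u))$ be the projection of $u$ on the ray $r$, and define
$$\Psi(u)=5\,\mathrm{Leb}\big([0,\ell(u)]\setminus E\big).$$
This function is continuous, and $\Psi\geq4\ell-C$ for some constant $C$. We have $|u-w|\geq1-\tanh(\ell(u)/2)\geq e^{-\ell(u)}$. Taking $u=\gamma^{-1}0$, we get
$$|\gamma'(w)|=\frac{1-|u|^2}{|u-w|^2}\le(1-|u|^2)\,e^{2\ell(u)}.$$
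The Poincar\'e series of a discrete group converges at exponent $2$, so
\begin{equation}\label{poincare}
\sum_{\gamma}|\gamma'(w)|^2e^{-\Psi(\gamma^{-1}0)}\le e^C\sum_\gamma(1-|\gamma^{-1}0|^2)^2<\infty.
\end{equation}

\begin{lemma}\label{slow}
Let $Q\subset M_h$ be compact and let $\varepsilon>0$. There are a finite non atomic measure $\nu$ on $\Gamma I_w$, of full support in each of its arcs, and a continuous function $F>0$ on $M_h$ satisfying \eqref{weight}. They can be chosen so that $|\log F|\le\varepsilon$ on $Q$, and $F(x,y)=1$ unless $x$ is interior to some $\gamma I_w$.
\end{lemma}

\begin{proof}
Let $\chi$ be a continuous function on the interior of $I_w$ that tends to $+\infty$ at both ends, and set $\Psi_x=\max(\Psi,\chi(x))$. For $x$ in the interior of $I_w$, define
\begin{align*}
\nu|_{\gamma I_w}&=\gamma_*\big(|\gamma'(w)|^2e^{-\Psi_x(\gamma^{-1}0)}dx\big),\\
\log F(\gamma x,y)&=\Psi_x(\gamma^{-1}0)-\Psi_x(\gamma^{-1}q_2(y)).
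\end{align*}
Set $F=1$ elsewhere. The measure $\nu$ is finite by \eqref{poincare}, and \eqref{weight} follows from the chain rule. On $(\gamma I_w\times Y)\cap M_h$, we have $\gamma^{-1}q_2(y)\ne w$ by transversality. So $F$ is continuous on this set, and locally equal to $1$ over the ends of $\gamma I_w$.

We claim that if the $\gamma_n$ are distinct, $x_n\in\gamma_nI_w$ and $(x_n,y_n)\to(x,y)\in M_h$, then
\begin{equation}\label{claim}
\Psi(\gamma_n^{-1}0)-\Psi(\gamma_n^{-1}q_2(y_n))\to0.
\end{equation}
We have $\gamma_nw\to\xi=q_1(x)$, and $q_2(y)\neq\xi$. We may assume that $\gamma_n0\to\xi'$. Let $S_n$ be the segment of the ray $\gamma_nr$ between the projections of $0$ and $q_2(y_n)$.

If $\xi'=\xi$, the rays $\gamma_nr$ shrink to $\xi$. Their distance to the geodesic segment from $0$ to $q_2(y_n)$ tends to infinity, so the length of $S_n$ tends to $0$. This gives \eqref{claim}.

If $\xi'\neq\xi$, Lemma \ref{returns} shows that the rays converge to some $\sigma_v$ and that $y\notin J_v$. So $q_2(y)$ is not an end of $\sigma_v$, and $S_n$ stays in a fixed ball about $0$. The parameters of its points on $\gamma_nr$ therefore lie in a fixed $E_R$, and they tend to infinity. They eventually lie in $E$, and the difference in \eqref{claim} is then zero.

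Passing from $\Psi$ to $\Psi_x$ does not increase differences, so \eqref{claim} proves that $F$ is continuous on $M_h$. It also shows that $|\log F|\le\varepsilon$ on $Q\cap(\gamma I_w\times Y)$ for all $\gamma$ outside a finite set that does not depend on $\chi$. For the remaining $\gamma$, we have $F=1$ on this compact set as soon as $\min\chi$ is large enough.
\end{proof}

\subsection{A minimal factor}
If $O_1=\emptyset$, then $X=Z=Z'$ and there is no arc on which to put the measure. This is where (c2) is used. We choose the hyperbolic structure so that a conformal measure, obtained as in \cite{Sul87} by sending a pole to infinity, cannot have atoms.

\begin{lemma}\label{minimal}
Let $\Gamma$ be a discrete group of orientation preserving isometries of $\D$ that acts minimally on $\partial\D$ and is not finitely generated. Then it is topologically conjugate on $\partial\D$ to another such group $\Gamma'$, for which there is a non atomic probability measure $\nu$ on $\partial\D$ with $\gamma^*\nu=|\gamma'|^2\nu$ for all $\gamma\in\Gamma'$.
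\end{lemma}

\begin{proof}
\textbf{The group.} The orbifold $\D/\Gamma$, with its cone points removed, is a surface of infinite type. A locally finite family of disjoint simple closed curves cuts it into infinitely many spheres with three holes, each hole being a curve of the family or a puncture (see \cite{AR}). Give each piece the hyperbolic metric for which the curves are geodesics of length $1$, the cone points keep their angles, and the other punctures are cusps. This is possible except for a disc with two cone points of order $2$, which we collapse to an arc by folding its boundary. The distance between two boundary curves of a piece is bounded below, so the glued metric is complete. It defines a discrete group $\Gamma'$, conjugate to $\Gamma$ by an orientation preserving homeomorphism of the open disc.

Every point of $\D$ is moved by at most $5$ by some non trivial element of $\Gamma'$. This is clear within distance $2$ of a lift of one of the curves. Around any other point, the ball of radius $2$ projects into one piece. It does not embed there, because its area exceeds $2\pi$. In particular, $\Gamma'$ has no interval of discontinuity, so it acts minimally on $\partial\D$.

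Choose a curve of the family that is not folded. It is hyperbolic for $\Gamma'$, and also for $\Gamma$, since the cusps of $\D/\Gamma$ remain cusps. For both groups, its lifts are disjoint proper lines with distinct endpoints. The cyclic order of the ends of such lines is a topological invariant. We get an equivariant bijection preserving the cyclic order between two dense subsets of $\partial\D$, and it extends to a conjugacy.

\smallskip\noindent\textbf{The measure.} Choose points $u_n\in\D$ above distinct curves of the family. Let $\nu_n$ be the probability measure proportional to $\sum_{\gamma\in\Gamma'}|\gamma'(u_n)|^2\delta_{\gamma u_n}$. It satisfies $\gamma^*\nu_n=|\gamma'|^2\nu_n$, and so does any weak limit $\nu$. The orbits $\Gamma'u_n$ leave every compact subset of $\D$, so $\nu$ is carried by $\partial\D$. We show that $\nu(\{\xi\})=0$ for all $\xi$. This is clear if $\xi$ is fixed by a hyperbolic element.

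Suppose that $\xi$ has trivial stabiliser, and let $r$ be the ray from $0$ to $\xi$. Choose $\gamma_s\ne1$ moving $r(s)$ by at most $5$. Infinitely many $\gamma_s$ are distinct, for otherwise one of them would fix $\xi$. The Poisson kernel $\mathcal P$ satisfies $\mathcal P(u,\cdot)\le e^{d_\D(0,u)}$, so
$$|\gamma_s'(\xi)|=\frac{\mathcal P(r(s),\xi)}{\mathcal P(\gamma_sr(s),\gamma_s\xi)}\geq\frac{e^s}{e^{s+5}}=e^{-5}.$$
An atom at $\xi$ would therefore give its orbit infinite mass.

Suppose that the stabiliser of $\xi$ is generated by a parabolic element $p$. Some open horoball $\mathcal H$ at $\xi$ misses all the orbits $\Gamma'u_n$. The set $\overline\D\setminus(\mathcal H\cup\{\xi\})$ is the union of the images $p^jQ$ of a compact subset $Q$, and $\nu_n(p^jQ)\le\sup_Q|(p^j)'|^2=O(j^{-4})$. The complement of $\bigcup_{|j|\le J}p^jQ$ is thus an open neighbourhood of $\xi$ of $\nu_n$-measure $O(J^{-3})$, uniformly in $n$. Hence $\nu(\{\xi\})=0$.
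\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{classification}]
Clearly (i) implies (ii). By Propositions \ref{necessary} and \ref{typeb}, it only remains to prove (i) for a triple of type (c). We use the transverse maps of subsection \ref{choice}. If $O_1$ or $O_2$ is empty, we choose the Fuchsian group given by Lemma \ref{minimal}, as (c2) allows. By Lemma \ref{assembly} and by symmetry, it is enough to find a weight on $X$.

If $O_1=\emptyset$, we take $F=1$ and the measure of Lemma \ref{minimal}, which has full support by minimality.

Otherwise, enumerate the orbits in $O_1$, and let $Q_j$ be an exhaustion of $M_h$ by compact sets. Over the $j$-th orbit, we have a measure $\nu^j$ and a function $F^j$, equal to $1$ outside the arcs of this orbit. They come either from subsection \ref{models}, in which case $\nu^j$ is finite by \eqref{sum}, or from Lemma \ref{slow} applied with $Q=Q_j$ and $\varepsilon=1/j$. Choose $c_j>0$ such that $\nu=\sum c_j\nu^j$ is finite, and set $F=\prod F^j$. At each point, at most one factor differs from $1$. The measure $\nu$ is non atomic, it has full support because the arcs $I_z$, $z\in O_1$, are dense, and \eqref{weight} holds.

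It remains to see that $F$ is continuous. Let $Q\subset M_h$ be compact and let $\varepsilon>0$. It suffices to show that $|\log F|\le\varepsilon$ on $Q\cap(I_z\times Y)$ for all but finitely many $z\in O_1$. For the arcs treated by Lemma \ref{slow}, this follows from \eqref{claim} and from the choice of $Q_j$. For the arcs with an extra fixed point, it holds because $|1-\overline{q_1(x)}q_2(y)|$ is bounded below on $Q$, while $\bar\lambda_x$ is supported within Euclidean distance $\diam\sigma_z$ of $q_1(x)$. Over all the other arcs, $F=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
If both actions are minimal, then $h$ is a homeomorphism and the criterion is (a). Otherwise it is (c), by Proposition \ref{necessary}. For a finitely generated group, (c1) and (c2) say that $\rho_0$ is faithful, that its image is conjugate to a lattice, and that $O_1,O_2$ are non empty sets of parabolic fixed points. Condition (c3) then follows from Lemma \ref{crossing}. The last assertion holds because non uniform lattices are virtually free.
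\end{proof}

\begin{rem}
The hypotheses on the measures cannot simply be dropped. A Dirac mass on $M_{Id}$ is preserved by all the homeomorphisms that fix two given points, so Theorem \ref{main} needs an assumption on the support. For Theorem \ref{classification}, open a cusp of a lattice in $X$ only. If $z\in O_1$ and $w\ne z$ is parabolic, the images of the segment $I_z\times\{w\}$ form a locally finite family in $M_h$, so they carry an invariant Radon measure. A sum of these measures with small enough coefficients is a Radon measure of full support, although (c2) fails.
\end{rem}

\end{document}
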